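\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\mP}{\mathrm{P}}
\newcommand{\mQ}{\mathrm{Q}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\No}{\mathrm{N}_{S/\wp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}
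\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Polyquadratic plectic points via multiplicity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Fornea and Gehrmann on the algebraicity and the arithmetic significance of plectic points for polyquadratic CM extensions.
By multiplicity one, a plectic invariant can be computed, up to an algebraic scalar, from any test vector.
For a suitable choice, its factorization follows from Waldspurger's formula without evaluating the constant in that formula.
\end{abstract}

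\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Fornea and Gehrmann \cite{FG1} introduced \emph{plectic Stark--Heegner points}, following ideas of Darmon \cite{Dar} and of Nekov\'a\v{r}--Scholl \cite{NS}, as a substitute for Heegner points on elliptic curves of higher rank.
These points are defined by $p$-adic integration and are conjectured to have a global origin.
In \cite{FG2} the same authors proved part of this conjecture for curves obtained by base change along a polyquadratic extension of totally real fields.
This note gives a simpler proof of the main theorems of \cite{FG2}, including their versions for anticyclotomic characters.

\subsection{Plectic points and the algebraicity conjecture}\label{general}
Let $F$ be a totally real field, $E/F$ a quadratic CM extension, and $A_{/F}$ a modular elliptic curve of conductor $\mathfrak f$.
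Let $S=\{\p_1,\dots,\p_r\}$ be a set of $r\geq1$ primes of $F$ above a rational prime $p$.

\begin{assumption}[Plectic Heegner hypothesis for $(A,E,S)$]\label{heeg}
There is a factorization $\mathfrak f=\p_1\cdots\p_r\cdot\n^\sharp\cdot\n^\flat$ in which
\begin{itemize}
\item the prime divisors of $\n^\sharp$ split in $E$,
\item $\p_1\cdots\p_r\cdot\n^\flat$ is a product of distinct primes inert in $E$,
\item the set formed by the primes dividing $\n^\flat$ and the real places of $F$ has even cardinality.
\end{itemize}
\end{assumption}

Let $\chi$ be an anticyclotomic character of $E/F$, that is, a finite order Hecke character of $E$ trivial on the ideles of $F$.
We also view it as a Galois character, and we suppose that its conductor $\mathfrak c\subseteq\OO_F$ is prime to $\mathfrak f$.
Let $K\subset\overline\Q\subset\CC$ be the field generated by its values.
Fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$ and let $K_p$ be the closure of $K$.
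For an abelian group $M$ and a field $\Omega$ put
\[
M_\Omega=M\otimes_\Z\Omega,\qquad \widehat M=\big(\varprojlim M/p^nM\big)\otimes_{\Z_p}K_p.
\]
Tensor and symmetric products of the spaces $\widehat M$ are taken over $K_p$.
We write $r_\an(A/E,\chi)$ for $\ord_{s=1}L(A/E,\chi,s)$ and $r_\alg(A/E,\chi)$ for the dimension of the eigenspace $A(H)_K^\chi$.
Here $H/E$ is any finite abelian extension through which $\chi$ factors; the eigenspace does not depend on it.
The trivial character is omitted from the notation.

The plectic Stark--Heegner point of (\cite{FG1}, Section 4.4) is an element
\[
\mP^\chi_{A,S}\in\widehat A(E_S):=\bigotimes_{\p\in S}\widehat{A}(E_\p),\qquad\text{where }\widehat A(E_\p):=\widehat{A(E_\p)}.
\]
A choice of $E$-embeddings $\iota_\p\colon H\to E_\p$ gives, for each subfield $\Omega\subseteq K_p$, an $\Omega$-linear map
\[
\det\colon{\textstyle\bigwedge^r}A(H)_\Omega\longrightarrow\widehat A(E_S),\qquad
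P_1\wedge\dots\wedge P_r\longmapsto\det\big(\iota_{\p_j}(P_i)\big)_{i,j}.
\]
When $r_\alg(A/E,\chi)\geq r$, it is conjectured in (\cite{FG1}, Section 1.4) that $\mP^\chi_{A,S}$ is the determinant of an element of $\bigwedge^rA(H)^\chi$ with algebraic coefficients, and that it vanishes if $r_\alg(A/E,\chi)>r$.

Let $\sigma_\p$ generate $\Gal(E_\p/F_\p)$, and let $a_\p$ be $1$ or $-1$ according as the multiplicative reduction of $A$ at $\p$ is split or not.
The results below concern the \emph{minus part} of $\mP^\chi_{A,S}$, its image under
\[
\pr_S^-=\bigotimes_{\p\in S}\pr^-_\p,\qquad \pr^-_\p=1-a_\p\sigma_\p.
\]

\subsection{The polyquadratic setting}\label{poly}
Now let $F/F_\circ$ be a Galois extension whose group $\fG$ is an elementary abelian $2$-group of order $r$.
Suppose that $E=FE_\circ$ for a quadratic CM extension $E_\circ/F_\circ$, and that $A$ is the base change of a modular elliptic curve $A_\circ$ over $F_\circ$ of conductor $\mathfrak f_\circ$.

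\begin{assumption}\label{polyass}
The following conditions hold:
\begin{itemize}
\item $S$ is the set of primes above a prime $\wp$ of $F_\circ$ that splits completely in $F$,
\item both $(A,E,S)$ and $(A_\circ,E_\circ,\{\wp\})$ satisfy Assumption \ref{heeg},
\item $F/F_\circ$ has no non-trivial unramified subextension, and the primes that ramify in it are prime to $\mathfrak f_\circ$ and split in $E_\circ$,
\item $\chi$ is the restriction of an anticyclotomic character $\xi$ of $E_\circ/F_\circ$ whose conductor $c$ is prime to $\mathfrak f_\circ$ and unramified in $E/F_\circ$.
\end{itemize}
\end{assumption}

We have $E_\p=E_{\circ,\wp}$ for all $\p\in S$, so multiplication in the symmetric algebra defines the \emph{norm map}
\[
\No\colon\widehat A(E_S)=\widehat A_\circ(E_{\circ,\wp})^{\otimes r}\longrightarrow\Sym^r\widehat A_\circ(E_{\circ,\wp}).
\]
Let $H_\circ/E_\circ$ be the anticyclotomic extension of conductor $c$, and take $H=H_\circ E$.
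Every non-trivial subextension of $E/E_\circ$ ramifies at a prime not dividing $c$.
Hence $H=H_\circ\otimes_{E_\circ}E$, and $\xi$ has the same values as $\chi$.
The prime $\wp$ splits completely in $H_\circ/E_\circ$, so we can fix an $E_\circ$-embedding $H_\circ\to E_{\circ,\wp}$.
As in \cite{FG2}, the determinant is formed with its $E$-linear extensions $\iota_\p\colon H\to E_\p$.

\subsection{Main results}
Assumption \ref{polyass} is in force in the next three theorems.

\begin{thmx}[Arithmetic significance]\label{thmA}
We have
\[
\No\big(\pr^-_S(\mP^\chi_{A,S})\big)\neq0\quad\implies\quad r_\alg(A/E,\chi)=r_\an(A/E,\chi)=r.
\]
Conversely, if $\chi^2\neq1$ and $K$ has only one prime above $p$, then $r_\an(A/E,\chi)=r$ implies $\No(\pr^-_S(\mP^\chi_{A,S}))\neq0$.
\end{thmx}

\begin{thmx}[Algebraicity]\label{thmB}
There are a quadratic extension $\Omega$ of $K$ inside $K_p$ and an element $w\in\bigwedge^rA(H)^\chi_\Omega$ with
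\[
\No\big(\pr^-_S(\mP^\chi_{A,S})\big)=\No\big(\pr^-_S(\det w)\big).
\]
\end{thmx}

Let $A^+=A$, let $A^-$ be its twist by $E/F$, and put $S^\pm=\{\p\in S: a_\p=\pm1\}$.
Let $\varrho_A(S)$ be the larger of the two numbers $r_\alg(A^\pm/F)+|S^\pm|$.

\begin{thmx}\label{thmC}
For the trivial character,
\[
\No\big(\pr^-_S(\mP_{A,S})\big)\neq0\quad\iff\quad r_\an(A/E)=\varrho_A(S)=r.
\]
\end{thmx}

\begin{remark}
These statements contain Theorems A--C of \cite{FG2} and their generalizations, Theorems 5.1--5.3.
That paper uses the coefficient ring $K\otimes\Q_p$, which is the product of the fields $K_p$ for the various primes above $p$.
Non-vanishing there thus means non-vanishing here for some choice of $K_p$.
Its algebraicity theorem assumes $K\otimes\Q_p=K_p$, and the inclusion $\Omega\subset K_p$ says that the prime above $p$ splits in $\Omega$.
It also assumes that the prime divisors of $c$ split completely in $F$, which we do not need.
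\end{remark}

\subsubsection{Comparison with the original proof.}
We keep the plan of \cite{FG2}: use Artin formalism to factor the norm of the plectic point into Heegner points, and recognize the product as a determinant.
The difficulty lies in the factorization.
In \cite{FG2} it is derived from the anticyclotomic $p$-adic $L$-functions of Bergunde--Gehrmann \cite{BG}.
That derivation uses their order of vanishing and functional equation, an exact interpolation formula based on \cite{FMP}, the $p$-adic Gross--Zagier formula of \cite{FG1}, and a study of relative augmentation ideals.
The constant that appears is shown to be rational by the Klingen--Siegel theorem and a computation of discriminants.

We invoke none of these results.
Our factorization rests on Waldspurger's formula with an unspecified constant and on qualitative local representation theory.
Three observations make this possible.
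\begin{itemize}
\item The plectic invariant makes sense for every vector of the automorphic representation away from $S$, and by multiplicity one all these invariants lie on one $K$-line. The line is the same for $\chi$ and $\chi^{-1}$, so no functional equation is needed (Lemma \ref{line}).
\item We may therefore replace the newform by a vector for which each local integral in Waldspurger's formula is a volume times a squared norm (Lemma \ref{vector}). The plectic invariant can be read off as a coefficient of the resulting family of periods (Proposition \ref{interp}).
\item The unknown constant is a ratio of two Galois-equivariant functions of a character, so it lies in $K$ (Theorem \ref{factor}).
\end{itemize}
The price is that we do not obtain the explicit expression for a generator of $\Omega$ that can be extracted from \cite{FG2}.

\subsubsection{Related work.}
Treating periods and Heegner points as linear forms on a representation is the point of view of Waldspurger \cite{Wal} and Yuan--Zhang--Zhang \cite{YZZ}.
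Plectic points depending on an auxiliary vector appear in work of Hern\'andez--Molina \cite{HM}.
The passage from the Steinberg representation to measures on a torus comes from \cite{BD}, \cite{BG} and \cite{Mol}, and the leading term in Proposition \ref{interp} is a one-variable CM version of (\cite{FG1}, Theorem A).
At split primes our vector is the familiar depletion of a modular form; compare \cite{LZZ}.
Recently Fornea \cite{For} lifted plectic points to partially global Galois cohomology classes, whose relation to global points is conjectural.
We know of no proof of Theorems \ref{thmA}--\ref{thmC} other than that of \cite{FG2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
We fix notation and state two classical theorems on toric periods.
In this section and the next, $(A,E,S,\chi)$ is any quadruple as in Subsection \ref{general}.

\subsection{Quaternionic automorphic forms}
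Let $B$ be the totally definite quaternion algebra over $F$ of discriminant $\n^\flat$.
Fix an embedding $E\subset B$ and an Eichler order $R$ of level $\n^\sharp$ with $R\cap E=\OO_F+\mathfrak c\OO_E$.
Consider the algebraic groups $G=B^\times/F^\times$ and $T=E^\times/F^\times$ over $F$.
We write $\A$ for the \emph{finite} adeles of $F$ and $v$ for a finite prime.
Subscripts $v$ and $S$ denote local components, and a superscript $S$ denotes the component away from $S$.
Let $U_v$ be the maximal compact subgroup of $T_v$.

Since $E/F$ is CM, $T(F)$ is discrete in $T(\A)$, and $[T]=T(F)\backslash T(\A)$ is profinite.
Give $[T]$ the Haar measure of mass one.
The integral of a locally constant function on $[T]$ is a finite average, so it is defined for functions with values in any $\Q$-vector space.
We regard $\chi$ as a character of $[T]$.
It is trivial on $T_S$, because the primes of $S$ are inert and prime to $\mathfrak c$.

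For $\p\in S$ identify $B_\p$ with $\End_{F_\p}(E_\p)$, compatibly with the embeddings of $E_\p$.
Then $G_\p$ acts on the projective line $E_\p^\times/F_\p^\times=T_\p$.
Let it act on functions on $T_\p$ by
\[
(gh)(x)=a_\p^{\ord_\p\det g}\,h(g^{-1}x).
\]
The subgroup $T_\p$ acts by translations, as norms from $E_\p$ have even valuation.
Let $\St_\p$ be the module of locally constant functions $T_\p\to\Z$ modulo constants, and $\St_S=\bigotimes_{\p\in S}\St_\p$.
Call a function on $T_S$ \emph{degenerate} if it is a sum of functions, each independent of one of the $r$ variables.
Thus $\St_S$ is the module of locally constant functions $T_S\to\Z$ modulo degenerate ones.

Let $\pi\cong\bigotimes'_v\pi_v$ be the Jacquet--Langlands transfer to $G$ of the automorphic representation of $A$.
It is a space of locally constant functions $G(F)\backslash G(\A)\to\CC$, and $\pi_\p=\St_\p\otimes\CC$ for $\p\in S$.
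Hence
\[
\pi^S:=\Hom_{G_S}(\St_S,\pi)\cong{\textstyle\bigotimes'_{v\notin S}}\,\pi_v,\qquad f(h)=h\otimes f.
\]
The line of vectors fixed by all $R_v^\times$, $v\notin S$, has a generator $f_A$ such that $f_A(h)$ is $\Z$-valued for every $h\in\St_S$.
This is the measure-valued cohomology class of (\cite{FG1}, Section 1.2.1), which has degree zero in the CM case.

Let $W\subset\pi^S$ be the $K$-span of the $G(\A^S)$-translates of $f_A$.
Then
\begin{equation}\label{rational}
W\otimes_K\CC=\pi^S.
\end{equation}
Indeed, $\pi^S$ is irreducible, and $K$-valued functions that are linearly independent over $K$ remain so over $\CC$.
Complex conjugation of values defines a $G(\A^S)$-equivariant semilinear involution $f\mapsto\bar f$ of $W$.

\subsection{Toric periods}
A pure tensor $\otimes f_v\in\pi^S$ is a \emph{test vector} if, for each $v\notin S$, some element of $\Hom_{T_v}(\pi_v,\chi_v^{-1})$ does not vanish on $f_v$.

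\begin{theorem}[Waldspurger, Tunnell, Saito, Gross--Prasad]\label{multone}
For every $v\notin S$ the space $\Hom_{T_v}(\pi_v,\chi_v^{-1})$ is one-dimensional, and $f_A$ is a test vector.
\end{theorem}

See (\cite{YZZ}, Theorem 1.3) for multiplicity one, and \cite{GP} or (\cite{CST}, Proposition 3.7) for the test vector.

Fix Haar measures on the $T_v$ and invariant Hermitian inner products on the $\pi_v$.
For $\p\in S$, choose the inner product on $\St_\p\otimes\CC$ to depend only on $E_\p/F_\p$ and $a_\p$.
Let $\Sigma$ be a finite set of primes of $F$ containing the divisors of $2\mathfrak{fc}$ and of the discriminant of $E$.
A superscript $\Sigma$ on an $L$-function removes the Euler factors above $\Sigma$ and at infinity.

\begin{theorem}[Waldspurger]\label{wald}
Let $\theta$ be a finite order character of $[T]$, unramified outside $\Sigma$.
The integrals
\[
I_v(x,y;\theta)=\int_{T_v}\theta_v(t)\langle tx,y\rangle\,dt,\qquad x,y\in\pi_v,
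\]
converge absolutely.
If $\varphi=\otimes\varphi_v\in\pi$, and $\varphi_v$ is non-zero and fixed by $R_v^\times$ for all $v\notin\Sigma$, then
\[
\Big|\int_{[T]}\theta(t)\varphi(t)\,dt\Big|^2=\omega_0\cdot L^\Sigma(A/E,\theta,1)\prod_{v\in\Sigma}I_v(\varphi_v,\varphi_v;\theta),
\]
where $\omega_0>0$ depends neither on $\theta$ nor on the components $\varphi_v$ with $v\in\Sigma$.
\end{theorem}

This is (\cite{Wal}, Proposition 7), or (\cite{YZZ}, Theorem 1.4), with the unramified local factors evaluated and all remaining constants absorbed in $\omega_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Plectic points and toric periods}
We attach a plectic invariant to each vector of $W$ and recall its meaning when $r=1$.
Then we choose a convenient vector and relate its invariant to central $L$-values.

\subsection{Plectic invariants of arbitrary vectors}
For $f\in W$ and $g\in G(\A)$, the map $h\mapsto f(h)(g)$ is a $K$-linear combination of $\Z$-valued measures on $T_S$.
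By uniform approximation, $f(h)(g)$ is therefore defined for every continuous function $h$ from $T_S$ to a finite-dimensional $K_p$-vector space.
It still vanishes for degenerate $h$, and it still satisfies
\begin{equation}\label{equiv}
f(h)(\gamma gb)=(b^Sf)(b_Sh)(g)\qquad\text{for }\gamma\in G(F),\ b\in G(\A).
\end{equation}
Let $\log\colon T_\p\to\widehat T_\p$ be the canonical homomorphism, with additive target, and put
\[
\log_S\colon T_S\longrightarrow\widehat T_{S,\otimes}:=\bigotimes_{\p\in S}\widehat T_\p,\qquad (x_\p)_\p\longmapsto\bigotimes_\p\log x_\p.
\]
Translation changes $\log_S$ by a degenerate function.
So $f(\log_S)$ is right $T_S$-invariant, its restriction to $[T]$ is locally constant, and we may define
\[
\mQ^\chi(f)=\int_{[T]}\chi(t)\,f(\log_S)(t)\,dt\ \in\widehat T_{S,\otimes},\qquad \mQ^\chi_{A,S}=\mQ^\chi(f_A).
\]

\begin{lemma}\label{line}
If $f\in W$ is a test vector, then $\mQ^\chi(f)$ and $\mQ^{\chi^{-1}}(\bar f)$ belong to $K^\times\cdot\mQ^\chi_{A,S}$.
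\end{lemma}

\begin{proof}
By \eqref{equiv}, the $K$-linear map $\mQ^\chi$ factors through the largest quotient $W_\chi$ of $W$ on which $T(\A^S)$ acts by $\chi^{-1}$.
By Theorem \ref{multone}, $f_v$ spans the analogous quotient of $\pi_v$.
Every pure tensor agrees with $f$ at almost all places, so $f$ spans the analogous quotient of $\pi^S$.
By \eqref{rational} it spans $W_\chi$.
The same holds for $f_A$, and by conjugation $\bar f$ spans $W_{\chi^{-1}}$.
Thus
\[
K\cdot\mQ^\chi(f)=\mQ^\chi(W)=K\cdot\mQ^\chi_{A,S},\qquad K\cdot\mQ^{\chi^{-1}}(\bar f)=\mQ^{\chi^{-1}}(W).
\]
It remains to see that $\mQ^{\chi^{-1}}(W)=\mQ^\chi(W)$.
By Skolem--Noether there is $j\in G(F)$ with $jt^{-1}=tj$ for all $t\in T(\A)$.
It acts on the projective line $T_\p$ by $x\mapsto x^{-1}j(1)$, so $j_S\log_S=\pm\log_S$ up to a degenerate function.
For any $f'\in W$, equation \eqref{equiv} gives
\[
f'(\log_S)(t^{-1})=f'(\log_S)(tj)=\pm(j^Sf')(\log_S)(t).
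\]
Integrating against $\chi(t)$ yields $\mQ^{\chi^{-1}}(f')=\pm\mQ^\chi(j^Sf')$, and $j^S$ is an automorphism of $W$.
\end{proof}

The element $\mQ^\chi_{A,S}$ is the plectic $p$-adic invariant of (\cite{FG1}, Sections 1.2 and 4.2), written in the coordinate $T_\p$.
Indeed, the $\p$-th factor of the integrand used there is $(z-\tau_\p)/(z-\bar\tau_\p)$, where $\tau_\p,\bar\tau_\p\in\mathbb P^1(E_\p)$ are the fixed points of $T_\p$.
In our coordinate it is a constant multiple of $x/\bar x$, and the constants contribute only degenerate terms.
Let $\phi_\p\colon\widehat T_\p\to\widehat A(E_\p)$ be induced by $x\mapsto x/\bar x$ followed by Tate's uniformization, and put $\phi_S=\bigotimes_\p\phi_\p$.
By the construction of the plectic point (\cite{FG1}, end of Section 1.3),
\begin{equation}\label{minus}
\pr^-_S(\mP^\chi_{A,S})\in K^\times\cdot\phi_S(\mQ^\chi_{A,S}).
\end{equation}
The factor in $K^\times$ absorbs the normalization of the sum over $[T]$ and, by Lemma \ref{line}, the choice between $\chi$ and $\chi^{-1}$.
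We use nothing else about $\mP^\chi_{A,S}$.

\subsection{The case of one prime}
For $r=1$ we have the classical theory of Heegner points.

\begin{theorem}\label{heegner}
Let $S=\{\p\}$.
Let $E_{\mathfrak c}/E$ be the anticyclotomic extension of conductor $\mathfrak c$, and $\iota\colon E_{\mathfrak c}\to E_\p$ an $E$-embedding.
The $\chi$-component $P\in A(E_{\mathfrak c})^\chi_K$ of a Heegner point of conductor $\mathfrak c$, coming from the Shimura curve of discriminant $\p\n^\flat$ and level $\n^\sharp$, has the following properties:
\begin{enumerate}[\upshape(a)]
\item $\phi_\p(\mQ^\chi_{A,\{\p\}})\in K^\times\cdot\pr^-_\p(\iota P)$;
\item $r_\an(A/E,\chi)$ is odd, and it equals $1$ if and only if $P\neq0$;
\item if $P\neq0$, then $r_\alg(A/E,\chi)=1$.
\end{enumerate}
\end{theorem}

Part (a) is the \v{C}erednik--Drinfeld description of Heegner points (\cite{BD}, \cite{Mok}, \cite{GMM}).
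Part (b) is the Gross--Zagier formula (\cite{Zha}, Theorem 1.2.1; \cite{CST}, Theorem 1.5).
Part (c) is Nekov\'a\v{r}'s extension \cite{Nek} of Kolyvagin's theorem, which applies because a curve with a prime of multiplicative reduction has no complex multiplication.
The proof in \cite{FG2} uses the same three results.
We need them only in Section \ref{final}.

\subsection{Choice of the test vector}

\begin{lemma}\label{vector}
There is a test vector $f=\otimes f_v\in W$ such that $f_v$ is fixed by $R_v^\times$ for $v\notin\Sigma$, while for $v\in\Sigma\setminus S$
\begin{equation}\label{coefficient}
tf_v=\chi_v(t)^{-1}f_v\quad(t\in U_v),\qquad\langle tf_v,f_v\rangle=0\quad(t\in T_v\setminus U_v).
\end{equation}
\end{lemma}

\begin{proof}
We specify a line $\CC f_v\subseteq\pi_v$ for each $v\notin S$.
For $v\notin\Sigma$ take the vectors fixed by $R_v^\times$.
If $v\in\Sigma\setminus S$ does not split in $E$, then $T_v=U_v$ is compact.
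Take its $\chi_v^{-1}$-eigenspace, which is a line by Theorem \ref{multone}.

If $v\in\Sigma\setminus S$ splits, identify $G_v$ with $\PGL_2(F_v)$ so that $T_v=\{\mathrm{diag}(t,1)\}=F_v^\times$.
Let $\varpi$ be a uniformizer of $\OO_v\subset F_v$.
Realize $\pi_v$ in its Kirillov model for an additive character of conductor $\OO_v$ (\cite{JL}, Section 2).
This is a space of functions on $F_v^\times$ containing $C_c^\infty(F_v^\times)$, on which $T_v$ acts by $(tk)(y)=k(ty)$.
The average $e_n$ over $\left(\begin{smallmatrix}1&\varpi^{-n}\OO_v\\0&1\end{smallmatrix}\right)$ acts as multiplication by the indicator function of $\varpi^n\OO_v$.
So $e=e_0-e_1$ is self-adjoint and acts as multiplication by $\mathbf 1_{\OO_v^\times}$.
Take the $\chi_v^{-1}$-eigenvectors of $U_v$ that are fixed by $e$.
They form the line spanned by $f_v=\chi_v^{-1}\mathbf 1_{\OO_v^\times}$.
For $t\notin U_v$ we have $etf_v=0$, so $\langle tf_v,f_v\rangle=\langle etf_v,f_v\rangle=0$.

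The tensor product of these lines is a simultaneous eigenspace, with eigenvalues in $K$, of operators that preserve $W$.
By \eqref{rational} it has a generator $f\in W$.
For $v\in\Sigma\setminus S$, the form $I_v(\,\cdot\,,f_v;\chi)\in\Hom_{T_v}(\pi_v,\chi_v^{-1})$ takes the value $\mathrm{vol}(U_v)\langle f_v,f_v\rangle\neq0$ on $f_v$.
Outside $\Sigma$ the components of $f$ are proportional to those of $f_A$.
Hence $f$ is a test vector.
\end{proof}

\subsection{Interpolation and leading term}
Let $\Gamma$ be the quotient of $[T]$ by the image of $\prod_{v\notin S}U_v$.
If $\psi$ is a finite order character of $\Gamma$, its component $\psi_\p$ at $\p\in S$ is a function on $T_\p$, and so defines a vector of $\pi_\p$.
If $\lambda\colon\Gamma\to\Z_p$ is a continuous homomorphism, let $\lambda_S$ be the linear form on $\widehat T_{S,\otimes}$ with $\lambda_S(\log_Sx)=\prod_\p\lambda(x_\p)$.

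\begin{proposition}\label{interp}
There are constants $\omega>0$ and $\kappa\in K^\times$ such that the numbers
\[
\LL(\psi):=\omega\cdot L^\Sigma(A/E,\chi\psi,1)\prod_{\p\in S}\langle\psi_\p,\psi_\p\rangle,
\]
for $\psi$ a finite order character of $\Gamma$, have the following properties.
\begin{enumerate}[\upshape(a)]
\item They are algebraic, and $\beta(\LL(\psi))=\LL(\beta\circ\psi)$ for all $\beta\in\Aut(\CC/K)$.
\item For every continuous homomorphism $\lambda\colon\Gamma\to\Z_p$ there is a power series
\[
\kappa\cdot\lambda_S(\mQ^\chi_{A,S})^2X^{2r}+O(X^{2r+1})\ \in K_p[[X]]
\]
with bounded coefficients, whose value at $\zeta-1$ is $\LL(\zeta^\lambda)$ for every root of unity $\zeta$ of $p$-power order.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f$ as in Lemma \ref{vector} and consider the period
\[
\Lambda^\chi_f(\psi)=\int_{[T]}\chi(t)\psi(t)\,f(\psi_S)(t)\,dt.
\]
Apply Theorem \ref{wald} with $\theta=\chi\psi$ and $\varphi=f(\psi_S)$.
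At $v\in\Sigma\setminus S$ the local integral is $\mathrm{vol}(U_v)\langle f_v,f_v\rangle$ by \eqref{coefficient}, since $\psi$ is trivial on $U_v$.
At $\p\in S$ it is $\mathrm{vol}(T_\p)\langle\psi_\p,\psi_\p\rangle$, since $\chi_\p=1$ and $t\psi_\p=\psi_\p(t)^{-1}\psi_\p$.
So, for a suitable $\omega>0$ independent of $\psi$,
\begin{equation}\label{twoperiods}
\LL(\psi)=|\Lambda^\chi_f(\psi)|^2=\Lambda^\chi_f(\psi)\cdot\Lambda^{\chi^{-1}}_{\bar f}(\psi^{-1}).
\end{equation}
Both periods are finite averages, and $f$, $\bar f$, $\chi$ are defined over $K$.
This proves (a).

For (b), replace $\psi$ in the definition of $\Lambda^\chi_f$ by the character $(1+X)^\lambda\colon\Gamma\to\Z_p[[X]]^\times$, applying $f$ coefficient by coefficient.
By \eqref{equiv} the integrand is invariant under $T_S$ and under an open subgroup of $T(\A^S)$, so the integral is again a finite average.
It is thus a power series $\Theta(X)$ with bounded coefficients.
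The binomial series for $\zeta^\lambda$ converges uniformly, so $\Theta(\zeta-1)=\Lambda_f^\chi(\zeta^\lambda)$.
On $T_S$, the function $(1+X)^{\lambda(x)}=\prod_\p(1+X)^{\lambda(x_\p)}$ differs by a degenerate function from
\[
\prod_{\p\in S}\big((1+X)^{\lambda(x_\p)}-1\big)=\lambda_S(\log_Sx)\,X^r+O(X^{r+1}).
\]
Therefore
\[
\Theta(X)=\lambda_S\big(\mQ^\chi(f)\big)X^r+O(X^{r+1}).
\]
The same construction for $(\bar f,\chi^{-1},-\lambda)$ gives a series
\[
\Theta^*(X)=(-1)^r\lambda_S\big(\mQ^{\chi^{-1}}(\bar f)\big)X^r+O(X^{r+1}).
\]
The product $\Theta\Theta^*$ has the required values by \eqref{twoperiods}.
By Lemma \ref{line} it has the required coefficient of $X^{2r}$, with $\kappa$ independent of $\lambda$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Artin formalism for plectic invariants}
From now on Assumption \ref{polyass} holds, and $\eta$ runs through the $r$ characters of $\fG$.
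Twisting by $\eta$ changes the conductor of $A_\circ$ only at primes that split in $E_\circ$ and do not divide $c$.
Hence the previous two sections apply to each quadruple $(A_\circ^\eta,E_\circ,\{\wp\},\xi)$, with the same field $K$.
These quadruples share the torus $T_\circ$ and the group $\Gamma_\circ$.
We abbreviate
\[
\mQ=\mQ^\chi_{A,S},\qquad\mQ_\eta=\mQ^\xi_{A_\circ^\eta,\{\wp\}}.
\]
As $\wp$ splits completely in $F$, we have $T_\p=T_{\circ,\wp}$ for all $\p\in S$, which gives a norm map $\No\colon\widehat T_{S,\otimes}\to\Sym^r\widehat T_{\circ,\wp}$.
For the same reason, the signs $a_\p$ of $A$ and $a_\wp$ of the $A_\circ^\eta$ have a common value $a$.

\begin{theorem}\label{factor}
There is $\alpha\in K_p^\times$ with $\alpha^2\in K$ such that $\No(\mQ)=\alpha\prod_\eta\mQ_\eta$.
\end{theorem}

\begin{proof}
Choose a large finite set $\Sigma_\circ$ of primes of $F_\circ$, and let $\Sigma$ consist of the primes of $F$ above it.
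Proposition \ref{interp} provides $\LL,\kappa$ for $A$ and $\LL_\eta,\kappa_\eta$ for each $A_\circ^\eta$.
The norm of $E/E_\circ$ induces a map $\Nm\colon\Gamma\to\Gamma_\circ$, which on each $T_\p=T_{\circ,\wp}$ comes from the identity.
Let $\psi$ be a finite order character of $\Gamma_\circ$.
The induction of $\chi\cdot(\psi\circ\Nm)$ from $E$ to $E_\circ$ is $\bigoplus_\eta\xi\psi\eta$, so
\begin{equation}\label{artin}
L\big(A/E,\chi\cdot(\psi\circ\Nm),s\big)=\prod_\eta L(A_\circ^\eta/E_\circ,\xi\psi,s).
\end{equation}
This holds for the Euler factors above each prime of $F_\circ$ separately, hence also after removing those above $\Sigma_\circ$.
Multiplying by $\langle\psi_\wp,\psi_\wp\rangle^r$, we find a constant $C>0$ with
\begin{equation}\label{values}
\LL(\psi\circ\Nm)=C\prod_\eta\LL_\eta(\psi)\qquad\text{for all }\psi.
\end{equation}

We may take $C\in K^\times$.
Indeed, if the product vanishes for all $\psi$, we can replace $C$ by $1$.
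Otherwise choose $\psi$ for which it does not vanish, apply $\beta\in\Aut(\CC/K)$ to \eqref{values}, and compare with \eqref{values} for $\beta\circ\psi$.
Proposition \ref{interp}(a) gives $\beta(C)=C$.

Now let $\lambda\colon\Gamma_\circ\to\Z_p$ be a continuous homomorphism and take $\psi=\zeta^\lambda$.
By Proposition \ref{interp}(b), the two sides of \eqref{values} are the values at $\zeta-1$ of two bounded power series.
These agree at infinitely many points, so they are equal by the Weierstrass preparation theorem.
Their coefficients of $X^{2r}$ give
\begin{equation}\label{squares}
\lambda_\wp^{\otimes r}(\mQ)^2=C'\prod_\eta\lambda_\wp(\mQ_\eta)^2,\qquad C'=C\kappa^{-1}\prod_\eta\kappa_\eta\in K^\times.
\end{equation}

The map $T_{\circ,\wp}\to\Gamma_\circ$ has finite kernel and cokernel, because $T_\circ(F_\circ)$ is discrete and cocompact in the finite adelic points of $T_\circ$.
So the forms $\lambda_\wp$ make up a subgroup of finite index in the lattice of continuous homomorphisms $T_{\circ,\wp}\to\Z_p$.
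In particular they are Zariski dense in the dual of $\widehat T_{\circ,\wp}$.
The algebra $\Sym\widehat T_{\circ,\wp}$ is the ring of polynomial functions on this dual, so \eqref{squares} says that
\[
\No(\mQ)^2=C'\Big(\prod_\eta\mQ_\eta\Big)^2.
\]
Factoring the difference of squares over $\overline\Q_p$, we get $\No(\mQ)=\alpha\prod_\eta\mQ_\eta$ with $\alpha^2=C'$.
If the product is non-zero, comparing coefficients shows that $\alpha\in K_p$.
If it is zero, we can take $\alpha=1$ instead.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraicity and arithmetic significance}\label{final}
The remaining deductions follow (\cite{FG2}, Section 5).

Choose $F$-isomorphisms $A_\circ^\eta\cong A$.
Since $\Gal(H/E_\circ)=\Gal(H/E)\times\fG$, they identify the decomposition of $A(H)_K^\chi$ into eigenspaces for $\fG=\Gal(H/H_\circ)$ with
\[
A(H)^\chi_K=\bigoplus_\eta A_\circ^\eta(H_\circ)^\xi_K.
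\]
Let $P_\eta\in A_\circ^\eta(H_\circ)^\xi_K$ be the Heegner point of Theorem \ref{heegner}.
By \eqref{artin}, $r_\an(A/E,\chi)$ is the sum of the $r$ odd numbers $r_\an(A_\circ^\eta/E_\circ,\xi)$.
Parts (b) and (c) of Theorem \ref{heegner} therefore give
\begin{equation}\label{ranks}
r_\an(A/E,\chi)=r\iff\text{all }P_\eta\neq0\iff(P_\eta)_\eta\text{ is a basis of }A(H)^\chi_K.
\end{equation}

Put $\iota=\iota_{\p_1}$ and $\pr^-=\pr^-_{\p_1}$.
Through $F\subset F_{\p_1}=F_{\circ,\wp}$, the chosen isomorphisms identify each $A_\circ^\eta$ with $A_\circ$ over $F_{\circ,\wp}$.
Tate's uniformization is unique up to sign.
So we may apply $\Sym^r\phi_\wp$ to Theorem \ref{factor} and use \eqref{minus} and Theorem \ref{heegner}(a).
After multiplying $\alpha$ by an element of $K^\times$, we obtain
\begin{equation}\label{product}
\No\big(\pr_S^-(\mP^\chi_{A,S})\big)=\alpha\prod_\eta\pr^-(\iota P_\eta),\qquad\alpha\in K_p^\times,\quad\alpha^2\in K.
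\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
If the left side of \eqref{product} is non-zero, so is every $P_\eta$, and the first assertion follows from \eqref{ranks}.

Suppose that $K$ has only one prime above $p$, so that $K_p=K\otimes\Q_p$.
The map from $A(H)$ to the $p$-adic completion of $A(E_{\p_1})$ has finite kernel, so $\iota\colon A(H)_K\to\widehat A(E_{\p_1})$ is injective.
Define $\Fr\in\Gal(H/F)$ by $\iota\circ\Fr=\sigma_{\p_1}\circ\iota$.
Then $\pr^-(\iota P_\eta)=\iota(P_\eta-a\,\Fr P_\eta)$.
The symmetric algebra is a domain, so \eqref{product} shows that
\begin{equation}\label{criterion}
\No\big(\pr_S^-(\mP^\chi_{A,S})\big)\neq0\iff\Fr P_\eta\neq aP_\eta\ \text{ for all }\eta.
\end{equation}
The element $\Fr$ is non-trivial on $E$, so it acts on $\Gal(H/E)$ by inversion.
It thus maps $A(H)_K^\chi$ to $A(H)_K^{\chi^{-1}}$.
If $\chi^2\neq1$ these eigenspaces meet trivially, and the right side of \eqref{criterion} holds as soon as all $P_\eta$ are non-zero.
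By \eqref{ranks} this is the case when $r_\an(A/E,\chi)=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The embeddings $\iota_\p$ are the maps $\iota\circ\tau$ with $\tau\in\fG$, and $\tau P_\eta=\eta(\tau)P_\eta$.
Hence
\[
\No\Big(\pr^-_S\big(\det\big({\textstyle\bigwedge_\eta}P_\eta\big)\big)\Big)=D\prod_\eta\pr^-(\iota P_\eta),\qquad D=\det\big(\eta(\tau)\big)_{\eta,\tau}.
\]
The integer $D$ is non-zero by the linear independence of characters.
By \eqref{product}, the element $w=\alpha D^{-1}\bigwedge_\eta P_\eta$ satisfies the required identity.
Take $\Omega=K(\alpha)$ if $\alpha\notin K$, and any quadratic extension of $K$ inside $K_p$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Here $\chi$ and $\xi$ are trivial and $K=\Q$.
By Theorem \ref{thmA}, both sides of the equivalence imply $r_\an(A/E)=r$, so we assume this.
By \eqref{ranks}, each $P_\eta$ spans the $\Fr$-stable line $A_\circ^\eta(E_\circ)_\Q$, and these lines decompose $A(E)_\Q$.
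The right side of \eqref{criterion} therefore says that $a$ is not an eigenvalue of $\Fr$ on $A(E)_\Q$, that is, $r_\alg(A^a/F)=0$.
On the other hand $S^a=S$, $S^{-a}=\emptyset$ and $r_\alg(A^{-a}/F)\leq r$.
Thus $\varrho_A(S)=r+r_\alg(A^a/F)$, which equals $r$ exactly when $r_\alg(A^a/F)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
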